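\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}

\title{Matroid flat counts can have linearly many peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rota's conjecture that the flat counts of a matroid are unimodal was recently disproved, and these counts are now known to admit arbitrarily many peaks. We show that the maximum number of peaks for a matroid on $n$ elements is $\Theta(n)$. In fact, for each $\eps>0$, matroids of rank $r$ with only $O(r)$ elements realize every strict ordering of the flat counts in ranks $(1/2+\eps)r$ to $r-1$. We also show that a valley can be exponentially deep in $n$.
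\end{abstract}
\maketitle

\section{Introduction}
Given a matroid of rank $r$, write $W_k$ for the number of its flats of rank $k$. Rota \cite{Rota} conjectured that $W_0,\dots,W_r$ is always unimodal, and Mason \cite{Mason} that it is log-concave. A \emph{peak} of a sequence is a maximal run of equal consecutive terms that exceed the terms adjacent to the run. In this language, Rota predicted a single peak.

The beginning of the sequence behaves as predicted. The inequalities
\begin{equation}\label{eq:half}
W_0\le W_1\le\dots\le W_{\lfloor r/2\rfloor}
\end{equation}
are due to Huh and Wang \cite{HW} for realizable matroids and to Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} in general. Dong, Liu and Mao \cite{DLM} recently proved that $W_2^2\ge W_1W_3$.

Both conjectures are nevertheless false. Larson \cite{Larson} refuted Mason's conjecture with generalized theta graphs. Divoux, Lowen and Wang \cite{DLW} refuted Rota's by applying Whittle's $q$-lift \cite{Whittle} to these graphs. The four authors then showed that any number of peaks can occur \cite{DLLW}. To get $p$ peaks, they lift a direct sum of about $p$ theta graphs with strands of length $t$, where $t$ tends to infinity with $p$ fixed. The resulting matroid has on the order of $pt^{5/2}$ elements.

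This leaves the question of how badly unimodality can fail in a matroid of a given size. We answer it up to a constant factor.

\begin{theorem}\label{thm:peaks}
The maximum number of peaks of $(W_k)_k$ over all matroids on at most $n$ elements is $\Theta(n)$.
\end{theorem}

The upper bound is trivial. The lower bound comes from our main theorem, which says that a linear number of elements suffices to prescribe nearly all of the upper half of the sequence, up to an affine change of scale.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $C,c>0$ such that the following holds for all large $r$. Given any numbers $a_k\in[0,1]$ for $(1/2+\eps)r\le k\le r-1$, there are a simple matroid of rank $r$ on at most $Cr$ elements and real numbers $A$ and $B>0$ with
\[
\left|\frac{W_k-A}{B}-a_k\right|\le 2^{-cr}\qquad\text{for all }(1/2+\eps)r\le k\le r-1.
\]
In particular, these $W_k$ can occur in any prescribed strict order.
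\end{theorem}

Letting $a_k$ alternate between $0$ and $1$ gives at least $(1/4-\eps)r$ peaks, and taking $\eps=1/8$ and $r=\lfloor n/C\rfloor$ proves Theorem~\ref{thm:peaks}. By \eqref{eq:half}, no matroid of rank $r$ has more than $r/4+2$ peaks. So matroids of linear size already come arbitrarily close to the optimal constant $1/4$, and the constant $1/2$ in Theorem~\ref{thm:main} cannot be lowered.

One can also measure a failure of unimodality by its depth. Since $1\le W_k\le 2^n$, the following much easier result is optimal up to the value of $c$.

\begin{theorem}\label{thm:deep}
There is a $c>0$ such that, for all large $n$, some matroid on at most $n$ elements satisfies $\min(W_i,W_k)\ge 2^{cn}W_j$ for some $i<j<k$.
\end{theorem}

Theorem~\ref{thm:main} is in the spirit of the theorems of Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} and of Cutler and Pebody \cite{CP} on orderings of stable set counts in graphs. From \cite{DLW} we borrow the use of $q$-lifts to reweight flats by rank. We also use two older ideas: the competition between the stable sets on the two sides of a bipartite graph, as in \cite{DFJ}, and the freedom to alter a sparse family of hyperplanes, as in Knuth's construction of paving matroids \cite{Knuth}.

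\subsection*{Overview of later sections.}
Section~\ref{sec:prelim} fixes notation and outlines the argument. Section~\ref{sec:guards} makes flats imitate the stable sets of a graph and proves Theorem~\ref{thm:deep}. Section~\ref{sec:plateaus} builds matroids in which a statistic of a random flat is almost uniformly distributed. Section~\ref{sec:lifts} contains the constructions involving $q$-lifts, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Our matroid terminology follows \cite{Oxley}. Throughout, $q$ is a large prime. A \emph{represented} matroid is a simple matroid given by a set of vectors over $\F_q$. A line is \emph{full} if it has $q+1$ points. We write $[x^k]f$ for the coefficient of $x^k$ in $f$. We use Hoeffding's inequality \cite{Hoeffding}: a sum of $K$ independent random variables with values in $[0,b]$ deviates from its mean by at least $\lambda$ with probability at most $2\exp(-2\lambda^2/(Kb^2))$.

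\begin{lemma}\label{lem:remove}
Let $e$ be an element of a simple matroid. There is an injection $F\mapsto F'$ from flats containing $e$ to flats avoiding $e$ such that $F'\subset F$ and $r(F')=r(F)-1$.
\end{lemma}
\begin{proof}
Extend $e$ to a basis of $F$ and let $F'$ be the closure of the other basis elements. Then $F$ is the closure of $F'\cup\{e\}$.
\end{proof}

We need Brylawski's generalized parallel connection \cite{Brylawski}, \cite[\S11.4]{Oxley}. Suppose that simple matroids $M_1,M_2$ agree on the intersection $D$ of their ground sets $E_1,E_2$, and that $D$ is a modular flat of $M_1$. Then there is a simple matroid on $E_1\cup E_2$ whose flats are the sets $F$ meeting each $E_i$ in a flat of $M_i$, and such a flat has rank
\[
r(F\cap E_1)+r(F\cap E_2)-r(F\cap D).
\]
We call this \emph{gluing along $D$}. Points are modular, and so are full lines of represented matroids.

To \emph{attach a line at $a$} is to glue on a full line along the point $a$. This preserves representability over $\F_q$. A flat avoiding $a$ extends by at most one of the $q$ new points, while a flat containing $a$ extends by none or all of them. Their contributions to $\sum_Fx^{r(F)}$ are therefore multiplied by $1+qx$ and $1+x$, respectively.

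Here is the plan. We build a matroid of bounded size, called a switch, whose flats typically have either about half or nearly all of its rank, depending on how they meet a certain line. We glue $L$ switches to a controlling matroid with $O(L)$ elements, chosen so that the number of switches in the high position is almost uniformly distributed. This creates a long plateau in the flat counts, level up to a polynomially small error. Next we remove individual flats from the controlling matroid. Each removal subtracts a tiny bump from the plateau. The bumps overlap heavily, but we can choose their multiplicities with exponential precision. This is enough to cancel the error and replace it by an exponentially small copy of $(a_k)_k$.

\section{Stable sets}\label{sec:guards}
Fix a real number $1\le u\le q$. A \emph{weighted matroid} is a represented matroid with a number $0<y_e\le1$ for each element $e$; we take $y_e=1$ unless stated otherwise. The \emph{weight} of a flat $Z$ is
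\[
w(Z)=u^{r(Z)}\prod_{e\in Z}y_e,
\]
and a \emph{random flat} is chosen with probability proportional to its weight. In a direct sum, the parts of a random flat are independent random flats of the summands.

Let $N$ be a weighted matroid, and let $\Gamma$ be a graph on $E(N)$ each of whose edges joins different connected components of $N$. For each edge $vv'$, add the vector $v+v'$ to $N$, call it a \emph{guard}, and attach $s$ lines at it. Denote the result by $N[\Gamma,s]$. Each edge adds $s$ to the rank and $sq+1$ to the number of elements. A set is \emph{stable} if it contains no edge of $\Gamma$.

\begin{lemma}\label{lem:guard}
The flats of $N[\Gamma,s]$ that contain no guard are obtained from the stable flats of $N$ by adding at most one non-guard point from each new line, each such point raising the rank by one. A given guard lies in a random flat with probability at most $q(2/q)^s$.
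\end{lemma}
\begin{proof}
If $v$ and $v'$ lie in different components, then a flat of $N$ spans $v+v'$ exactly when it contains both. This gives the first claim. For the second, consider the matroid without the $s$ lines at the guard $a$. By Lemma~\ref{lem:remove}, its flats containing $a$ weigh at most $u$ times as much as its flats avoiding $a$. Each line multiplies this ratio by $(1+u)/(1+qu)\le2/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Let $L$ be a large multiple of $8$. Let $X$ be an edgeless graph on $2L$ vertices, and let $X'$ consist of $L$ disjoint triangles. Each has $4^L$ stable sets, with binomially distributed sizes of mean $L$ and $3L/4$, respectively. Given $\delta>0$, form $\Gamma$ from $X\cup X'$ by adding $O_\delta(L)$ edges so that any subsets of $X$ and of $X'$ of size at least $\delta L$ are joined by an edge. Random edges have this property, by a union bound over at most $2^{5L}$ pairs of subsets.

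A stable set of $\Gamma$ has fewer than $\delta L$ vertices on one side. If its size is within $L/16$ of $7L/8$, then its size on the other side is at least $(1/16-\delta)L$ away from the mean. By Hoeffding's inequality we can fix $\delta,\gamma>0$ so that there are at most $4^Le^{-\gamma L}$ such sets.

Let $N$ be the free matroid on the vertices of $\Gamma$, let $g=O(L)$ be the number of edges, and consider $N[\Gamma,1]$. By Lemma~\ref{lem:guard}, both $W_{g+3L/4}$ and $W_{g+L}$ are at least $q^g4^L/(2L+1)$.

Given any flat $F$, let $F_0$ consist of its guards and its elements in $N$. Extend a basis of the guards in $F$ to a basis of $F_0$ by a set $I\subseteq E(N)$. Then $I$ is stable, and $F$ is determined by $I$ and its intersections with the $g$ lines. If exactly $b$ of these intersections are not single non-guard points, then $|r(F)-g-|I||\le b$. Separating the cases $b\le L/16$ and $b>L/16$ gives
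\[
W_{g+7L/8}\le 4^Le^{-\gamma L}(q+3)^g+2^{5L}4^gq^{g-L/16}.
\]
For a large constant $q$ this is at most $2q^g4^Le^{-\gamma L/2}$, and the matroid has $O(L)$ elements.
\end{proof}

\section{Plateaus}\label{sec:plateaus}
A \emph{probability polynomial} has nonnegative coefficients with sum $1$. Write $\|f\|$ for the sum of the absolute values of the coefficients of $f$. We begin with a renewal estimate.

\begin{lemma}\label{lem:renewal}
Fix $0<p<1$, and let $K\le L$. Let $f_+,f_-$ be probability polynomials of degree at most $L^{1/10}$ with $g=f_+'(1)-f_-'(1)\ge1$. Let $f_0$ be the product of $(1-p+px)^{\lceil\sqrt L\rceil}$ and a probability polynomial. Then
\[
f=\frac{f_0}{K+1}\sum_{v=0}^Kf_+^vf_-^{K-v}\qquad\text{satisfies}\qquad [x^i]f=\frac1{(K+1)g}+O(L^{-20})
\]
whenever $Kf_-'(1)+\deg f_0+L^{9/10}\le i\le Kf_+'(1)-L^{9/10}$.
\end{lemma}
\begin{proof}
Put $b=L^{1/10}$ and $\phi=(f_+-f_-)/(x-1)$, so that $\phi(1)=g$ and $\|\phi\|\le2b$. Let $S_\pm$ be random variables with generating polynomials $f_0f_\pm^{K+1}$. Then
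\[
(K+1)[x^{i'}](\phi f)=[x^{i'}]\frac{f_0f_+^{K+1}-f_0f_-^{K+1}}{x-1}=\Pr(S_+>i')-\Pr(S_->i').
\]
By Hoeffding's inequality this is $1-O(e^{-\sqrt L})$ for $i-400b\le i'\le i$. With $\rho=1-\phi/g$ we have
\[
f=(1+\rho+\dots+\rho^{399})\frac{\phi f}{g}+\rho^{400}f.
\]
The polynomial in parentheses has value $1$ at $x=1$, degree at most $400b$, and norm $L^{O(1)}$. So the first term contributes $1/((K+1)g)+O(L^{-20})$ to $[x^i]f$.

For the second term, note that $\|\rho/(x-1)\|\le3b^2$. The binomial distribution is unimodal, so $\|(x-1)(1-p+px)^k\|$ is twice its largest probability, which is $O(k^{-1/2})$. Applying this $400$ times with $k=\lfloor\sqrt L/400\rfloor$ gives $\|\rho^{400}f\|=O((b^2L^{-1/4})^{400})=O(L^{-20})$.
\end{proof}

For the rest of the section let $u=q/2$. We treat two settings at once. In the \emph{marked setting}, some elements are marked and have $y_e=y$ for a given $0<y\le1$, and $\sigma(Z)$ is the number of marked elements in $Z$. In the \emph{rank setting}, all $y_e=1$ and $\sigma(Z)=r(Z)$.

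Making a guard fail with polynomially small probability costs logarithmically many elements, which we cannot afford at every guard. We therefore arrange the guards in a binary tree, with strength increasing toward the root.

\begin{lemma}\label{lem:tree}
There is an absolute constant $c$ such that the following holds in each setting, for all $\ell\ge0$ and all $q$ above an absolute constant. There is a weighted matroid $N_\ell$ of rank at most $c2^\ell$ on at most $cq2^\ell$ elements, with subsets $X_\ell^+,X_\ell^-$ of size at most $2\ell+39$, such that a random flat avoids $X_\ell^\mp$ with probability $p_\ell^\pm\ge1/(2q)$. The mean $\mu_\ell^\pm$ of $\sigma$ conditional on this event behaves as follows.
\begin{enumerate}
\item[(a)] In the marked setting, the marked elements form an independent set of size $2^\ell$, and $\mu_\ell^+\ge(1-6/(qy))2^\ell$ and $\mu_\ell^-\le(4/q)2^\ell$.
\item[(b)] In the rank setting, $\mu_\ell^+-\mu_\ell^-\ge2^{\ell+1}$.
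\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_0^-=\varnothing$. In the marked setting, let $N_0$ and $X_0^+$ consist of one marked element. Then $p_0^-=1/(1+uy)$, $\mu_0^-=0$ and $\mu_0^+\ge1-2/(qy)$. In the rank setting, let $N_0$ be the direct sum of $39$ full lines, and let $X_0^+$ contain one point of each. The flats of a line in ranks $0,1,2$ have total weights $1,(q+1)u,u^2$. Hence $p_0^-\to(2/3)^{39}$ and $\mu_0^+-\mu_0^-\to39(4/3-1)=13$ as $q\to\infty$.

Given $N_\ell$, let $b^\pm$ be the least integer with
\[
\omega^\pm:=\bigl((1+u)^{b^\pm}-1\bigr)(p_\ell^\pm)^2\ge q^{\ell+1}.
\]
Then $2\le b^\pm\le2\ell+8$, and minimality gives $\omega^\pm\le(2+u)q^{\ell+1}\le q^{\ell+2}$. Take the direct sum of two copies of $N_\ell$ and two sets $X_{\ell+1}^\pm$ of $b^\pm$ coloops. Let $\Gamma$ join each element of $X_{\ell+1}^\pm$ to all of $X_{\ell+1}^\mp$ and to both copies of $X_\ell^\mp$. Obtain $N_{\ell+1}$ by adding guards for $\Gamma$ with $s=4\ell+10$. There are $O((\ell+1)^2)$ edges. Beyond the two copies, we have thus added $O((\ell+1)^3)$ to the rank and $O(q(\ell+1)^3)$ elements, with absolute implied constants. This proves the size bounds.

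By Lemma~\ref{lem:guard}, a random flat of $N_{\ell+1}$ contains a new guard with probability at most $q^{-\ell-3}$. Say that one of the other flats has type $\pm$ if it meets $X_{\ell+1}^\pm$, and type $0$ if it meets neither set. The types $+,-,0$ have total weights in the ratio $\omega^+:\omega^-:1$. So type $\pm$ has probability at least $(1-q^{-3})/(q+2)\ge1/(2q)$, which bounds $p_{\ell+1}^\pm$. Conditional on avoiding $X_{\ell+1}^\mp$, a flat fails to have type $\pm$ with probability at most
\[
1/\omega^\pm+2q\cdot q^{-\ell-3}\le2q^{-\ell-1}.
\]

In the marked setting, $\sigma$ has mean $2\mu_\ell^\pm$ on type $\pm$. Thus $\mu_\ell^\pm/2^\ell$ changes by at most $2q^{-\ell-1}$ in this step, and by at most $4/q$ over all steps. This proves (a).

In the rank setting, the mean on type $\pm$ is $2\mu_\ell^\pm$, plus between $0$ and $2\ell+8$ from $X_{\ell+1}^\pm$, plus a contribution from the new lines that does not depend on the sign. So $g_\ell=(\mu_\ell^+-\mu_\ell^-)/2^\ell$ satisfies
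\[
g_{\ell+1}\ge g_\ell-(\ell+4)2^{-\ell}-4cq^{-\ell-1}.
\]
Summing gives $g_\ell\ge g_0-10-8c/q\ge2$, which proves (b).
\end{proof}

In the next lemma, implied constants may depend on $q$, $y$ and $\delta$. It is important that $c_0$ does not.

\begin{lemma}\label{lem:plateau}
There is an absolute integer constant $c_0$ with the following property. Let $0<\delta\le1/2$, let $q$ be as in Lemma~\ref{lem:tree}, and in the marked setting suppose that $qy>6/\delta$. For all large $L$ there are, in each setting, a weighted matroid $N$ of rank at most $c_0L$ on $O(L)$ elements and a number $\kappa\le1$ with $\kappa=\Omega(1/L)$ such that a random flat $Z$ satisfies
\[
\Pr(\sigma(Z)=i)=\kappa+O(L^{-20})\qquad\text{for all integers }i\in I.
\]
In the marked setting, $I=[\delta L,(1-\delta)L]$, and the marked elements form an independent set of size $L$. In the rank setting, $I=[t-L,t]$ for some integer $L\le t<r(N)$.
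\end{lemma}
\begin{proof}
We first show that for each real $T\ge1$ there is a graph on $O(1+\log T)$ vertices whose stable sets $S$, weighted by $u^{|S|}$, have total weight in $(T-u,T]$. If $T<1+u$, take the graph with no vertices. Otherwise take the graph for $T/(1+u)$ and add an isolated vertex, which multiplies the total by $1+u$. Then add at most $1+u$ vertices adjacent to all others, each of which adds $u$ to the total.

Choose $\ell$ with $L^{1/20}\le2^\ell<2L^{1/20}$, and let $K=\lfloor(L-\lceil\sqrt L\rceil)/2^\ell\rfloor$. By the last paragraph, there are graphs $\Theta^\pm$ on $O(\log L)$ vertices whose nonempty stable sets have total weight $(L^{40}+O(1))/p_\ell^\pm$. A \emph{unit} is the direct sum of $N_\ell$ and the free matroid on the vertices of $\Theta^+$ and $\Theta^-$. Take the direct sum of $K$ units. Within each unit, let $\Gamma$ contain the edges of $\Theta^\pm$ and all edges from $\Theta^\pm$ to $\Theta^\mp\cup X_\ell^\mp$. In addition, join all of $\Theta^-$ in each unit to all of $\Theta^+$ in the next.

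Add guards for $\Gamma$, with $s=O(\log L)$ so large that a random flat contains a new guard with probability at most $L^{-20}$. Finally add $L-K2^\ell$ coloops, marked in the marked setting. The resulting matroid $N$ has only $o(L)$ elements outside the copies of $N_\ell$, so it obeys the size bounds.

A flat with no new guard determines a word in $\{+,-,0\}^K$, recording whether it meets $\Theta^+$, $\Theta^-$ or neither in each unit. The words that occur are those in which no $-$ is immediately followed by $+$. Up to a common factor, the total weight of a word is the product of one factor $L^{40}+O(1)$ for each nonzero letter. At most $(K+1)^{2j+1}$ of the words have exactly $j$ zeros. So, up to an error $O(L^{-20})$ in total variation, the word is $+^v-^{K-v}$ with $v$ uniform in $\{0,\dots,K\}$.

Given the word, the units, new lines and new coloops contribute independently to $\sigma$. We are therefore in the situation of Lemma~\ref{lem:renewal}, where $f_\pm$ describes a unit with letter $\pm$ and $f_0$ describes the new lines and coloops. Here $f_\pm'(1)=\mu_\ell^\pm+O(\log L)$, $\deg f_\pm=O(2^\ell)$ and $\deg f_0=o(L)$. By Lemma~\ref{lem:tree}, the range of $i$ in Lemma~\ref{lem:renewal} contains $[\delta L,(1-\delta)L]$ in the marked setting. In the rank setting it lies in $[0,r(N))$ and has length at least $(2-o(1))L$. In both cases $1\le(K+1)g=O(L)$.
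\end{proof}

\section{$q$-lifts and switches}\label{sec:lifts}
The \emph{$q$-lift} $N'$ of a represented matroid $N$ consists of a new basis vector $o$ and the vectors $e+\lambda o$ for $e\in E(N)$ and $\lambda\in\F_q$. Its flats are described in \cite[Lemma~4]{BQ} and in the proof of \cite[Lemma~4.1]{DLW}. Those containing $o$ are the \emph{cones} over the flats $Z$ of $N$, and have rank $r(Z)+1$. Those avoiding $o$ are the sets
\[
(Z,\alpha):=\{e+\alpha(e)o:e\in Z\},
\]
where $Z$ is a flat of $N$ and $\alpha$ is one of the $q^{r(Z)}$ linear functionals on $\Span Z$; these have rank $r(Z)$. The cone over an element $e$ is a full line, denoted $D_e$.

Call a family of rank $t$ flats \emph{sparse} if no two of them meet in a flat of rank $t-1$.

\begin{lemma}\label{lem:sparse}
Let $3\le t<r(N)$, and let $\mathcal Y$ be a sparse family of rank $t$ flats of $N$. There is a simple matroid $S$ on $E(N')$, with the same lines as $N'$, whose flats avoiding $o$ are exactly the $(Z,\alpha)$ with $r(Z)\le t$ and $Z\notin\mathcal Y$. Each of these has rank $r(Z)$ in $S$.
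\end{lemma}
\begin{proof}
Truncate $N'$ to rank $t+2$. The cones over the members of $\mathcal Y$ are now hyperplanes, and any two meet in rank at most $t-1$. Together with the ground set they therefore form a modular cut. Let $S$ be the corresponding elementary quotient \cite[\S\S7.2--7.3]{Oxley}. Its flats are the members of the cut, with rank lowered by one, and the flats that are neither in the cut nor covered by a member of it, with rank unchanged. The claim follows.
\end{proof}

A \emph{switch} is a represented matroid with a distinguished full line $D$ and a point $o\in D$. Summing over its flats, put
\[
P(x)=\sum_{F\cap D=\varnothing}x^{r(F)},\qquad
Q(x)=\frac1q\sum_{v\in D\setminus\{o\}}\ \sum_{F\cap D=\{v\}}x^{r(F)-1}.
\]
Lemma~\ref{lem:remove} shows that $Q(1)\le P(1)$. A polynomial $f$ with nonnegative coefficients is \emph{$\eta$-concentrated at $a$} if $[x^a]f\ge(1-\eta)f(1)$.

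\begin{lemma}\label{lem:switch}
Fix $m\ge2$ and $\eta>0$. For all large $q$ the following exist.
\begin{enumerate}
\item[(a)] A \emph{short switch} of rank $6$, whose polynomials $P_1,Q_1$ are $\eta$-concentrated at $4$ and $3$, respectively, with $qQ_1(1)/P_1(1)\to1$ as $q\to\infty$.
\item[(b)] A \emph{long switch} of rank $2m^2+8m+2$, whose polynomials $P,Q$ are $\eta$-concentrated at $2m^2+7m$ and $m^2+8m$, respectively, with $Q(1)/P(1)$ bounded away from $0$ as $q\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:guard} with $u=q$, so that $w(Z)$ counts the flats $(Z,\alpha)$.

For (a), take the free matroid on $\{e,f\}$, add a guard for the edge $ef$ with $s=3$, lift, and let $D=D_e$. Guard-free flats $Z$ contribute $(1+qx)(1+q^2x)^3$ to $P_1$ and $(1+q^2x)^3$ to $Q_1$. The others carry an $O(q^{-2})$ fraction of the total weight. This proves (a).

For (b), take the free matroid on $e,f_1,\dots,f_m,z_1,\dots,z_m$, and add guards for the edges $ef_i$ and $f_iz_i$ with $s=3$. This attaches $6m$ lines. Let $N'$ be the lift, and let $D=D_e$. Call $(Z,\alpha)$ \emph{typical} if $Z$ is guard-free and one of the following holds:
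\begin{itemize}
\item $e\notin Z$ and $r(Z)=7m$;
\item $e\in Z$, $r(Z)=7m+1$ (so that $Z$ contains every $z_i$), and every $\alpha(z_i)\ne0$.
\end{itemize}
With $e\notin Z$ there are $2^mq^{13m}$ typical flats and $O(q^{13m-1})$ others. With $e\in Z$ there are $(1-o(1))q^{13m+1}$ typical flats and $O(q^{13m})$ others.

Enlarge the ambient space by direct summands $T_1,\dots,T_m$ of dimension $2m$, and add all projective points of each $T_j$ to the matroid. Fix independent vectors $v_{1j},\dots,v_{mj}\in T_j$ and a set $\Lambda\subseteq\F_q^\times$ whose size is a large constant depending on $m$ and $\eta$. Complete the switch by adding the \emph{links}
\[
z_i+\lambda v_{ij}\qquad(1\le i,j\le m,\ \lambda\in\Lambda).
\]
A flat $F$ avoiding $o$ is determined by its intersection $(Z,\alpha)$ with $N'$, the subspaces $U_j=T_j\cap\Span F$, and its set of links. There are $(1+o(1))q^{m^2}$ subspaces of $T_j$, of which $q^{m^2}$ are complements to $\Span(v_{1j},\dots,v_{mj})$. Call $F$ typical if $(Z,\alpha)$ is typical and each $U_j$ is such a complement. Put $\tau=q^{13m+m^3}$. The number of links is bounded, so atypical flats contribute $o(\tau)$ to both $P(1)$ and $Q(1)$.

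A typical $F$ contains at most one link for each pair $(i,j)$, since $v_{ij}\notin U_j$. Its links are thus independent modulo $\Span N'+\sum_jU_j$. If it has $b$ links, then $r(F)=r(Z)+m^2+b$, so it contributes to $P$ or $Q$ in degree $m^2+7m+b$. We always have $b\le m^2$. If $e\in Z$, then $b\le m$: two links $z_i+\lambda v_{ij}$ and $z_{i'}+\lambda'v_{i'j}$ with $i\ne i'$ would put the nonzero vector
\[
\alpha(z_{i'})\lambda v_{ij}-\alpha(z_i)\lambda'v_{i'j}
\]
in $U_j$.

Conversely, choose a typical $(Z,\alpha)$, complements $U_j$, and at most one link for each $(i,j)$. Suppose that, for each $j$, the vectors $z_i$ occurring in the chosen links with second index $j$ are independent modulo the span of $(Z,\alpha)$. Then the span of all these data meets $N'$ in $(Z,\alpha)$ and meets each $T_j$ in $U_j$, so it defines a typical flat. The supposition holds if $Z$ contains all the $f_i$ and we choose a link for every $(i,j)$. It also holds if $e\in Z$ and we choose one link for every $j$. In both cases the bounds on $b$ show that the flat has no further links. Hence
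\[
[x^{2m^2+7m}]P\ge|\Lambda|^{m^2}\tau,\qquad [x^{m^2+8m}]Q\ge(1-o(1))|\Lambda|^m\tau.
\]
Typical flats with fewer links contribute $O_m(|\Lambda|^{m^2-1}\tau)$ to $P(1)$ and $O_m(|\Lambda|^{m-1}\tau)$ to $Q(1)$. This gives the concentration once $|\Lambda|$ is large. Finally, $P(1)$ and $Q(1)$ are both $\Theta(\tau)$ as $q\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1=c_0(c_0+4)$. Choose $m\ge7$ with
\[
m^2+11m+c_1+2<(1+2\eps)m^2,
\]
and put $\Delta=m^2-m$. Next choose $\eta$ small in terms of $m$, and then $q$ large in terms of $m$ and $\eta$. Implied constants in $O(\eta)$, $O(\eta H)$ and $O(\eta L)$ will depend only on $m$; all others may depend on $m,\eta,q$. For large $r$, set
\[
L=\lceil r/(2m^2)\rceil,\qquad H=\lceil20\Delta^2\log L\rceil.
\]
Take the switches of Lemma~\ref{lem:switch}, and put $y=Q(1)/P(1)$, $y_1=Q_1(1)/P_1(1)$ and $u=q/2$. Since $q$ is large, $qy>6m$.

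\medskip\noindent\textit{Step 1: the matroid.}
Let $N$ be the direct sum of four weighted matroids:
\begin{enumerate}
\item the matroid of Lemma~\ref{lem:plateau} in the marked setting, with $\delta=1/m$ and with a set $J$ of $L$ marked elements;
\item a set $J_1$ of $H$ coloops, each with $y_e=y_1$;
\item the direct sum of $L$ full lines;
\item the matroid of Lemma~\ref{lem:plateau} in the rank setting, with $(c_0+4)L$ in place of $L$.
\end{enumerate}
Let $t\le c_1L$ be the integer supplied by the fourth summand. The third summand ensures that each flat of $N$ has probability at most $2^{-L}$. For a flat $Z$ of $N$ write
\[
d=t-r(Z),\qquad j=|J\setminus Z|,\qquad h=|J_1\setminus Z|,
\]
and let $w_{d,j,h}$ be the probability that a random flat has these parameters. The variable $h$ is binomial with success probability $p=1/(1+uy_1)\in[1/2,3/4]$. Denote its point probabilities by $\beta_h$, and let $h_0=\lfloor pH\rfloor$. We always have $w_{d,j,h}\le\beta_h$. The first three summands have total rank at most $(c_0+3)L$. Conditioning on them and applying Lemma~\ref{lem:plateau} twice, we find $\kappa=\Omega(L^{-2})$, with $\kappa\le1$, such that
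\begin{equation}\label{eq:level}
w_{d,j,h}=\beta_h\bigl(\kappa+O(L^{-20})\bigr)\qquad\text{for }0\le d\le L,\quad L/m\le j\le L-L/m.
\end{equation}

Let $\mathcal Y$ be a sparse family of rank $t$ flats of $N$, to be chosen, and let $S$ be given by Lemma~\ref{lem:sparse}. Glue a long switch to $S$ along $D_e$ for each $e\in J$, and a short switch for each $e\in J_1$, always identifying the points called $o$. Then attach $L$ lines at $o$. The resulting matroid $M$ is simple, has $O(L)$ elements, and has rank at least $2m^2L\ge r$.

Let $V(x)=\sum x^{r(F)}$, summed over the flats of $M$ avoiding $o$, and let $R=1+qx$. Since $J\cup J_1$ is independent, the values of a uniformly random functional $\alpha$ on $Z\cap(J\cup J_1)$ are independent and uniform. The description of the flats of a gluing therefore gives
\begin{equation}\label{eq:V}
V=R^L\sum_{r(Z)\le t,\ Z\notin\mathcal Y}(qx)^{r(Z)}P^jQ^{L-j}P_1^hQ_1^{H-h}.
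\end{equation}
By Lemma~\ref{lem:remove}, applied before the last $L$ lines are attached, at most $(2/(1+q))^LV(1)$ flats of $M$ contain $o$. Hence
\begin{equation}\label{eq:apex}
0\le W_k(M)-[x^k]V\le2^{-L}V(1).
\end{equation}

\medskip\noindent\textit{Step 2: a change of variable.}
Write $\hat f=f/f(1)$. On $1/2\le|x|\le2$, each of $\hat P,\hat Q,\hat P_1,\hat Q_1,\hat R$ is a power of $x$ times $1+O(\eta)$. Using the principal root, define
\[
z=x\bigl(\hat P/(x^\Delta\hat Q)\bigr)^{1/\Delta},\qquad Y=\hat P_1/\hat Q_1.
\]
Both equal $x(1+O(\eta))$, and $z^\Delta=\hat P/\hat Q$. By the argument principle, each $z$ with $3/5<|z|<5/3$ has exactly one preimage $x(z)$. The function $x(z)=z(1+O(\eta))$ is holomorphic, and $x(1)=1$. We now regard everything as a function of $z$ on the annulus $\mathcal A=\{2/3\le|z|\le3/2\}$. All functions below commute with complex conjugation, so their Laurent coefficients are real. By Cauchy's estimate,
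\begin{equation}\label{eq:cauchy}
|[z^\nu]f|\le(2/3)^{|\nu-a|}\sup_{\mathcal A}|z^{-a}f|\qquad(a,\nu\in\mathbb Z).
\end{equation}

Put
\[
\Pi=x^t\hat R^L\hat Q^L\hat Q_1^HY^{h_0},\qquad k_0=t+(m^2+8m+1)L+3H+h_0.
\]
Then $\Pi(1)=1$ and $|\Pi|=|z|^{k_0}e^{O(\eta L)}$ on $\mathcal A$. Our choice of $m$ ensures that
\begin{equation}\label{eq:window}
3mL\le k-k_0\le(\Delta-3m)L\qquad\text{for }(1/2+\eps)r\le k\le r-1.
\end{equation}
Since $qx=2ux$, we can rewrite \eqref{eq:V} as $V=\Xi\,\Pi\,\Phi$, where $\Xi>0$ is a constant and
\[
\Phi=\sum_{r(Z)\le t,\ Z\notin\mathcal Y}\Pr(Z)\,z^{\Delta j}f_{d,h},\qquad f_{d,h}=(2x)^{-d}Y^{h-h_0}.
\]
In particular $V(1)\le\Xi$. Let $\Phi^0$ be the value of $\Phi$ for $\mathcal Y=\varnothing$. Let $\mathcal N$ be the set of integers in $[2mL,(\Delta-2m)L]$.

\medskip\noindent\textit{Step 3: the coefficients of $\Phi^0$.}
We claim that
\begin{equation}\label{eq:coarse}
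[z^\nu]\Phi^0=2\kappa/\Delta+O(L^{-19})\qquad\text{for }\nu\in\mathcal N.
\end{equation}
For small $\eta$ we have $|2x|\ge5/4$ on $\mathcal A$ and $e^{O(\eta H)}\le L$. So \eqref{eq:cauchy} gives
\begin{equation}\label{eq:fdh}
|[z^\nu]f_{d,h}|\le L(4/5)^d(2/3)^{|\nu-h+h_0|}.
\end{equation}
In particular, every coefficient of $\Phi^0$ is at most $L$ in absolute value.

In the sum $[z^\nu]\Phi^0=\sum w_{d,j,h}[z^{\nu-\Delta j}]f_{d,h}$, replace $w_{d,j,h}$ by $\kappa\beta_h$ for all $d\ge0$ and all $j\in\mathbb Z$. By \eqref{eq:fdh}, the terms covered by \eqref{eq:level} change the sum by $O(L^{-19})$. Every other term has $d>L$ or $|\nu-\Delta j|\ge L$, so these terms change it by an exponentially small amount. The new sum is
\[
\kappa\sum_{j\in\mathbb Z}[z^{\nu-\Delta j}]\chi=\frac\kappa\Delta\sum_{\zeta^\Delta=1}\zeta^{-\nu}\chi(\zeta),\qquad\text{where }\chi=\frac{(1-p+pY)^HY^{-h_0}}{1-(2x)^{-1}}.
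\]
We have $\chi(1)=2$. For $\zeta\ne1$ we have $|1-\zeta|\ge4/\Delta$, and so
\[
|1-p+p\zeta|^2=1-p(1-p)|1-\zeta|^2\le1-3/\Delta^2.
\]
As $Y(\zeta)=\zeta+O(\eta)$, it follows that $|\chi(\zeta)|\le5e^{-H/\Delta^2}\le5L^{-20}$. This proves \eqref{eq:coarse}.

\medskip\noindent\textit{Step 4: a supply of removable flats.}
For $\nu\in\mathcal N$, write $\nu=\Delta j+i$ with $0\le i<\Delta$. Let \emph{class $\nu$} consist of the flats of $N$ with parameters $(0,j,h_0+i)$. The flats in a class are equally likely. By \eqref{eq:level}, each class has probability $\Omega(L^{-2}H^{-1/2})$. We claim that some sparse family $\mathcal Y_0$ meets every class in probability at least $L^{-10}/2$.

A flat $Z'$ is covered by at most $|E(N)|=O(L)$ flats, each of weight at most $u\,w(Z')$. So a random flat covers $O(L)$ flats on average. Discard from the classes all flats that cover more than $L^5$ flats. These have total probability $O(L^{-4})$, so each class retains probability at least $L^{-3}$, and hence at least $2^LL^{-3}$ flats.

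Say that two remaining flats \emph{conflict} if they meet in rank $t-1$. Each conflicts with $O(L^6)$ others. Give them independent uniform labels in $[0,1]$, and keep a flat if its label is smaller than those of all flats conflicting with it. The kept flats form a sparse family. Each flat is kept with probability at least $L^{-7}$, and this event is correlated with at most $L^{14}$ such events. The number kept in a class thus has mean at least $2^LL^{-10}$ and variance at most $L^{14}$ times its mean. By Chebyshev's inequality, with positive probability all $O(L)$ classes keep at least half their expected number. This proves the claim.

\medskip\noindent\textit{Step 5: choosing $\mathcal Y$.}
Let
\[
\Psi=(9/10)^L\,\Pi^{-1}\sum_ka_kx^k,\qquad\kappa'=2\kappa/\Delta-L^{-12}.
\]
On $|z|=1$ we have $|\Psi|\le r(9/10)^Le^{O(\eta L)}$, so all Laurent coefficients of $\Psi$ are exponentially small in $L$.

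Putting a flat $Z$ of class $\nu=\Delta j+i$ into $\mathcal Y$ subtracts $\Pr(Z)g_\nu$ from $\Phi$, where
\[
g_\nu=z^{\Delta j}Y^i=z^\nu(1+O(\eta)).
\]
By \eqref{eq:cauchy}, the matrix $([z^\mu]g_\nu)_{\mu,\nu\in\mathcal N}$ differs from the identity by $O(\eta)$ in the $\ell^\infty$ operator norm. It is therefore invertible, and its inverse has the same property. Consider the linear system
\[
\sum_{\nu\in\mathcal N}\theta_\nu[z^\mu]g_\nu=[z^\mu](\Phi^0-\Psi)-\kappa'\qquad(\mu\in\mathcal N).
\]
By \eqref{eq:coarse}, its right side is uniformly $(1+o(1))L^{-12}$. So its solution satisfies $0\le\theta_\nu\le2L^{-12}$. By Step 4, we can choose $\mathcal Y\subseteq\mathcal Y_0$ meeting each class $\nu$ in probability within $2^{-L}$ of $\theta_\nu$. For this choice,
\begin{equation}\label{eq:fine}
[z^\nu](\Phi-\Psi)-\kappa'=
\begin{cases}
O(2^{-L})&\text{if }\nu\in\mathcal N,\\
O(L)&\text{otherwise.}
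\end{cases}
\end{equation}

\medskip\noindent\textit{Step 6: the flat counts.}
Fix $k$ with $(1/2+\eps)r\le k\le r-1$, and let $G_k=\Pi\,x^{-k-1}z\,x'(z)$. The image of $|z|=1$ under $x(z)$ winds once around the origin, and $\Pi(\Phi-\Psi)$ is a polynomial in $x$. Cauchy's formula thus gives
\[
\frac{[x^k]V}{\Xi}-(9/10)^La_k=[x^k]\bigl(\Pi(\Phi-\Psi)\bigr)=\sum_{\nu\in\mathbb Z}[z^\nu](\Phi-\Psi)\cdot[z^{-\nu}]G_k.
\]
The coefficients of $G_k$ sum to $G_k(1)=x'(1)$, which does not depend on $k$. By \eqref{eq:cauchy},
\[
|[z^{-\nu}]G_k|\le e^{O(\eta L)}(2/3)^{|k-k_0-\nu|},
\]
and by \eqref{eq:window} we have $|k-k_0-\nu|\ge L$ for $\nu\notin\mathcal N$. Substituting \eqref{eq:fine} and using \eqref{eq:apex}, we conclude for small $\eta$ that
\[
\frac{W_k(M)}{\Xi}=\kappa'x'(1)+(9/10)^La_k+O\bigl((3/4)^L\bigr).
\]
With $A=\Xi\kappa'x'(1)$ and $B=\Xi(9/10)^L$, this says that $(W_k(M)-A)/B=a_k+O((5/6)^L)$. Truncating $M$ to rank $r$ leaves $W_k$ unchanged for $k<r$. Since $L=\Theta(r)$, the truncation is the required matroid.
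\end{proof}

\subsection*{What remains open.}
We have not determined the best constant in Theorem~\ref{thm:peaks}, and our constant $C$ in Theorem~\ref{thm:main} tends to infinity as $\eps\to0$. The matroids of Theorem~\ref{thm:deep} are representable over a fixed finite field, but Lemma~\ref{lem:sparse} need not preserve representability. We do not know whether representable matroids on $n$ elements can have $\Omega(n)$ peaks.

\end{document}
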